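# Reconstructing Strings with Fewer Substring Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

A substring query asks whether a given word occurs in a hidden string. Skiena and Sundaram (1995) showed that $(\sigma-1)n+O(\log n+\sigma)$ such queries determine a string of known length $n$ over $\sigma$ letters, and asked whether the logarithmic term can be removed for binary strings. Randomization removes it. The best deterministic bound, due to Richomme and Rosenfeld (2023), is $(\sigma-1)(n+2)+\lceil\frac12\log n\rceil+3$. Its leading term is still that of trying all letters but one at every position.

We improve the deterministic bound on every alphabet. Binary strings can be reconstructed with $n+\log\log n+O(1)$ queries, which shrinks the gap to the counting bound $n$ exponentially. For every $\sigma\ge3$ the logarithmic term can be removed altogether. On large alphabets the leading term itself is not optimal: $(6-2\sqrt7+o(1))\,\sigma n\approx0.709\,\sigma n$ queries suffice.

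Our binary algorithm also determines the complexity of the problem when only an upper bound $N$ on the length is known: the excess over $n$ is $\Theta(\log N)$. Whether $n+O(1)$ queries suffice for binary strings of known length remains open.

## 1 Introduction

This paper studies how many yes/no questions about substrings are needed to identify a string. An oracle holds a string $T$ of length $n$ over a known alphabet of size $\sigma$. We may ask whether a word of our choice is a substring of $T$, and each question may depend on the earlier answers. Skiena and Sundaram [7] introduced the problem as a model of interactive DNA sequencing by hybridization. It has since been studied with queries arranged in rounds [5], with quantum queries [2], and for periodic or compressible strings [1, 3]. Unless stated otherwise, $n$ is known and algorithms are deterministic.

The algorithm of [7] is simple. It finds the longest run of a fixed letter by binary search, extends this run to the right until the end of $T$, and then extends it to the left. Each new letter costs at most $\sigma-1$ queries. From below, counting gives $n\log\sigma$ queries, and an adversary based on de Bruijn sequences gives $\sigma n/4-o(n)$ [7].

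### 1.1 Can letter-by-letter extension be beaten?

These bounds leave two gaps. On the binary alphabet the leading term $n$ is optimal, and the gap is the cost of the initial binary search. Removing it was posed as an open problem in [7]. Iwama, Teruyama and Tsuyama [4] did so on average and with randomization. In the worst case, the only improvement has been from $\log n$ to $\frac12\log n$ [6]. On large alphabets the gap is a factor of four in the leading term, which has not changed since 1995.

Both gaps have the same cause. Against an algorithm that only extends its current word, an adversary can always answer in the most expensive way. Other queries can restrict the adversary, but they do not lengthen the current word, so their cost has to be recovered later.

> *Can a deterministic algorithm profit from queries that do not extend its current word?*

### 1.2 Our contributions

We show that it can. Our first result concerns the binary alphabet.

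**Theorem 1.** *A binary string of known length $n\ge2$ can be reconstructed with at most $n+\log\log n+26$ substring queries.*

We have not optimized the additive constant. Theorem 1 falls short of the bound $n+O(1)$ asked for in [7], and we do not know whether the term $\log\log n$ is necessary. When the length is only bounded from above, the same algorithm has an additive term of optimal order.

**Corollary 2.** *Given $N\ge2$, a binary string of unknown length $n\le N$ can be reconstructed with $n+O(\log N)$ queries. Every algorithm for this task asks at least $n+\log N$ queries on some string of some length $n\le N$.*

On all other alphabets, including that of DNA, the dependence of the additive term on $n$ disappears.

**Theorem 3.** *For every $\sigma\ge3$, a string of known length $n$ can be reconstructed with $(\sigma-1)n+\sigma+O(1)$ queries.*

Finally, we lower the leading coefficient on large alphabets.

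**Theorem 4.** *A string of unknown length $n$ over $\sigma$ letters can be reconstructed with $(6-2\sqrt7)\,\sigma n+O(\sigma^{2/3}n+\sigma)$ queries.*

The optimal coefficient of $\sigma n$ therefore lies between $1/4$ and $0.709$ as $\sigma$ grows. We do not determine it.

### 1.3 Improvements over related techniques

#### 1.3.1 Deterministic reconstruction

The closest result is the bound $(\sigma-1)(n+2)+\lceil\frac12\log n\rceil+3$ of Richomme and Rosenfeld [6]. We improve on the known worst-case bounds in three respects.

- **Additive term.** It drops from $\frac12\log n$ to $\log\log n$ for $\sigma=2$, and becomes independent of $n$ for $\sigma\ge3$.
- **Leading term.** To our knowledge, Theorem 4 is the first deterministic worst-case bound with leading term below $(\sigma-1)n$.
- **Unknown length.** The earlier binary bound is $n+O(\sqrt n)$ [7]. Corollary 2 gives $n+O(\log n)$ as soon as a polynomial upper bound on $n$ is available.

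#### 1.3.2 Randomized reconstruction

Iwama et al. [4] use $n+O(1)$ queries with probability arbitrarily close to one. We borrow three ideas from their work: starting from an arbitrary substring and an arbitrary non-substring, saving a query when a known non-substring forces the next letter, and merging a second seed into the part already read. They obtain useful non-substrings by random sampling. We obtain them deterministically, in sufficient number to pay for the search.

#### 1.3.3 Structured strings

Afshar et al. [1] and Fici, Prezza and Venturini [3] use far fewer queries when $T$ is periodic or compressible. Their bounds do not improve the worst case, and our results make no assumption on $T$.

### 1.4 Overview of our techniques

**Short runs.** If all runs of zeros in $T$ have length $O(\log n)$, the binary search costs only $\log\log n+O(1)$ queries. It remains to show that a single run of length $C\log n$, for a large constant $C$, lets us finish within $n$ queries.

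**Hints.** A *hint* says that a word $w$ is never followed by a certain bit, and that it is followed somewhere by a longer word $y$. Whenever we read $w$, we guess that $y$ comes next. A wrong guess costs nothing, since the forced bit pays for it, and a right guess saves $|y|-1$ queries. Section 3.1 shows how to collect the savings of a whole family of hints.

**Forcing hints.** In Section 3.2 we grow a binary tree of substrings around the long run. Each node costs a constant number of queries, and either splits in two or yields hints worth much more than its cost. The tree cannot keep growing for $2\log n$ levels, because $T$ has only $n$ positions. At the first level where growth slows down, the hints pay for the entire tree.

**Large alphabets.** In Section 4.2 we associate with each highly branching word $w$ a matrix, whose entry $(a,c)$ is the query $awc$. We search this matrix by trying unmatched rows and columns first. This leaves a triangle of the matrix unasked, unless the oracle creates additional branchings. Since the suffix tree of $T$ has at most $n$ leaves, the supply of branchings is limited.

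## 2 Preliminaries

Logarithms are in base 2, and $x^+=\max(x,0)$. We write $\varepsilon$ for the empty word, $u[i]$ for the $i$-th letter of $u$, and $\bar b$ for the complement of a bit $b$. A word is *present* if it is a substring of $T$, and *absent* otherwise. Asking reversed words simulates an oracle for the reverse $T^{rev}$, so every procedure has a mirror image.

Let $L(u)$ be the number of letters $a$ such that $au$ is present, and $R(u)$ the number of letters $c$ such that $uc$ is present. A present word $u$ is *right-closed* if $R(u)=0$, and *left-closed* if $L(u)=0$.

**Remark 5.** A right-closed word occurs only as a suffix of $T$. Any present word ending with it is again right-closed. A word that is both right-closed and left-closed equals $T$.

**Lemma 6.** *Summing over all words $u$, we have $\sum_u(R(u)-1)^+\le n$ and $\sum_u(L(u)-1)^+\le n$.*

*Proof.* In the trie of all suffixes of $T$, node $u$ has $R(u)$ children. The first sum is therefore the number of leaves minus one. The second bound is symmetric. ∎

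The next lemma is the algorithm of [7], in the general form given in [4].

**Lemma 7.** *Let $T$ be binary, $V$ a present word, and $Z$ an absent word. A right-closed word $S$ with prefix $V$ can be found with $|S|-|V|+|Z|+1$ queries. Given any right-closed word $S$ and the length $n$, we can find $T$ with $n-|S|$ queries. In total, $n-|V|+|Z|+1$ queries suffice.*

*Proof.* Start with $W=V$ and $p=0$, and repeatedly ask $W\,\overline{Z[p+1]}$. After a yes, append this bit to $W$ and set $p=0$. After a no, append $Z[p+1]$ and increment $p$.

When $p=|Z|$, we have $W=W'Z$ with $W'$ present. Find the largest $j<|Z|$ such that $S=W'Z[1]\cdots Z[j]$ is present, using $j+1$ queries. Both right extensions of $S$ have been answered no. The number of queries is $(|W'|-|V|)+|Z|+j+1$.

By Remark 5, $S$ occurs only as a suffix, so each remaining bit on its left costs one query. ∎

## 3 Binary strings

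### 3.1 Reading a string with hints

**Definition 8 (Hint).** A *hint* is a pair $(w,y)$ of nonempty words such that $wy$ is present and $w\,\overline{y[1]}$ is absent. We call $w$ its *trigger* and $|y|-1$ its *value*.

**Example 9.** If $1001$ is absent and $1000000$ is present, then $(100,0000)$ is a hint of value 3. An occurrence of $100$ that does not end $T$ is followed by $0$, and at least one occurrence is followed by $0000$.

**Definition 10 (Separated family).** Let $\rho\ge2$. A family of hints with distinct triggers is *$\rho$-separated* if:

1. every hint $(w,y)$ satisfies $3\rho\le|w|\le5\rho$ and $|y|\le\rho$;
2. in every binary string, any two distinct occurrences of triggers (of the same hint or of different hints) share at most $\rho$ positions.

**Remark 11.** Of two distinct occurrences of triggers from a $\rho$-separated family, neither contains the other. The one that starts later also ends later, by at least $2\rho$ positions. In particular, a string ends with at most one trigger.

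**Lemma 12.** *Given a nonempty $\rho$-separated family of hints of total value $G$, we can reconstruct $T$ with at most $n-G+10\rho$ queries.*

The rest of this subsection proves the lemma.

**Algorithm.** We work in rounds. Round $j$ chooses a hint $(w_j,y_j)$, its *seed*, and produces a right-closed word $S_j$ with prefix $w_jy_j$. The first seed is arbitrary. For $j>1$ we choose a seed such that $w_jy_j$ does not occur in $S_{j-1}$. If no such hint exists, we complete $S_{j-1}$ to $T$ by Lemma 7.

The *guard* of round 1 is $w_1$, and the guard of round $j>1$ is $w_{j-1}$. The round sets $W=w_jy_j$ and repeats the following step, which asks one query.

- **(a) $W$ ends with no trigger.** Let $d$ be the default bit defined below, and ask $W\bar d$. Append $\bar d$ after a yes, and $d$ after a no.
- **(b) $W$ ends with the trigger of a hint $(w,y)$, and $w$ is not the guard.** Ask $Wy$. Append $y$ after a yes, and $y[1]$ after a no.
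- **(c) $W$ ends with the guard.**
  - In round 1, ask $Wy_1[1]$. After a yes, append this bit. After a no, let $S_1$ be the longest present prefix of $W$ and end the round.
  - In round $j>1$, write $W=Pw_{j-1}$ and ask $PS_{j-1}$. After a yes, set $S_j=PS_{j-1}$ and end the round. After a no, append $y_{j-1}[1]$.

In round 1 the default bit is $w_1[p+1]$, where $p$ is the number of consecutive steps of type (a) answered no immediately before the current step. We have $p<|w_1|$, since otherwise $W$ would end with $w_1$. In later rounds the default bit is $0$.

Several bits are appended at once only directly after a trigger, and then at most $\rho$ of them. Remark 11 thus gives the following property.

> $(*)$ For every occurrence of a trigger in $W$ other than the initial one, there is a step at which $W$ ends with that occurrence.

**Correctness of the first round.** Initially and after every yes, $W$ is present. We claim that at most $6\rho+1$ bits are appended by consecutive steps answered no.

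Suppose that a step of type (b), with trigger $w$, is performed when the counter equals $p$. Then $W$ ends with the first $p$ bits of $w_1$. Appending the rest of $w_1$ would give a string in which occurrences of $w$ and $w_1$ share $\min(p,|w|)$ positions. Hence $p\le\rho$.

So in a maximal sequence of steps answered no, the first step of type (b) comes after at most $\rho$ bits. A second one would come at most $\rho+1<2\rho$ bits after the first, contradicting Remark 11. At most $|w_1|$ further steps of type (a) lead to a step of type (c), where a no ends the round. The claim follows, since $\rho+1+|w_1|\le6\rho+1$.

Consequently, the round terminates. Let $U\le6\rho+1$ be the number of bits appended after the last yes, or after the start if there was no yes. Then $|S_1|\ge|W|-U$, and $S_1$ can be found with at most $U$ further queries.

If $S_1=W$, its two right extensions are excluded by the last query and by the first hint. Otherwise, let $e$ be the bit following $S_1$ in $W$. The word $S_1e$ is absent by maximality. The bit $e$ was appended after a no, so $S_1\bar e$ is absent too, by the query in case (a) and by the hint in case (b). Thus $S_1$ is right-closed.

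**Correctness of later rounds.** We show by induction that at the start of every step of round $j>1$, the word $W$ is present and is not a suffix of $T$.

Suppose that $W$ is a suffix of $T$. So is $S_{j-1}$, and $W$ does not occur in $S_{j-1}$ because it begins with $w_jy_j$. Hence $W=PS_{j-1}$ with $P$ nonempty. The word $S_{j-1}$ has the guard as a proper prefix. By $(*)$, an earlier step asked $PS_{j-1}$, received a yes, and ended the round. This is a contradiction.

A present word that is not a suffix of $T$ has a present right extension. After a no, the appended bit is the only candidate, so $W$ remains present. Since $W$ grows at every step, the round terminates, and $S_j$ is right-closed by Remark 5. Each round adds at least one word $wy$ to those occurring in the current $S_j$, so there are finitely many rounds.

**Every hint is used.** We claim that each hint $(w,y)$ is either a seed or the subject of a step of type (b) answered yes.

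Let $j$ be the first round such that $wy$ occurs in $S_j$, and suppose that $(w,y)$ is not the seed of this round. Then $w$ is not the guard: in round 1 the guard belongs to the seed, and in later rounds $w_{j-1}y_{j-1}$ already occurs in $S_{j-1}$.

Fix an occurrence of $wy$ in $S_j$. Its prefix $w$ lies within the final $W$ of the round. For $j=1$ this holds because $S_1$ is a prefix of $W$. For $j>1$ the occurrence starts inside $P$, so by Remark 11 the trigger $w$ ends before the end of $Pw_{j-1}$. By $(*)$, some step of type (b) asked a prefix of $S_j$ ending with this occurrence of $wy$, and the answer was yes.

**Complexity.** Let $q_j$ be the number of steps in round $j$. Let $g_j$ be the value of its seed plus the values of the hints in its successful steps of type (b). We have just shown that $\sum_j g_j\ge G$.

The last step of a round appends nothing, a successful step of type (b) appends one bit plus the value of its hint, and every other step appends one bit. The final word of round $j$ therefore has length $|w_j|+g_j+q_j$. This gives

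$$q_1\le|S_1|+U-|w_1|-g_1,\qquad q_j=|S_j|-|S_{j-1}|+|w_{j-1}|-|w_j|-g_j\quad(j>1).$$

Let $J$ be the last round. We sum these telescoping bounds, and add $U$ queries for finding $S_1$ and $n-|S_J|$ queries for completing $S_J$. The total is at most

$$n-G+2U-|w_J|\le n-G+9\rho+2\le n-G+10\rho .$$

This proves Lemma 12. ∎

### 3.2 Forcing the oracle to give hints

From now on we fix

$$m=200,\qquad H=\lceil2\log n\rceil+1,\qquad\rho=m^2H,\qquad a_h=4\rho-hm^2\quad(0\le h\le H).$$

Note that $3\rho\le a_h\le4\rho$.

**Lemma 13.** *Suppose that $1\,0^{4\rho}$ is present. There is a procedure that asks some number $t$ of queries and returns a nonempty $\rho$-separated family of hints, either for $T$ or for $T^{rev}$, of total value at least $2t$.*

**Algorithm.** We build sets of words $Z_0=\{\varepsilon\},Z_1,Z_2,\dots$ satisfying the following invariant:

> No word of $Z_h$ is a suffix of another. Every $z\in Z_h$ has length at most $mh$, and $z\,1\,0^{a_h}$ is present.

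To process $z\in Z_h$, let $a=a_{h+1}$ and $v=z\,1\,0^a$, and proceed as follows.

1. Ask the $m$ words $u_\ell=z\,1\,0^\ell\,1$ for $a\le\ell<a+m$. If one of them is absent, choose such an $\ell$ and output the *forward hint* $\bigl(z\,1\,0^\ell,\ 0^{(m-1)^2+1}\bigr)$. We say that $z$ *fails*, and its processing ends.
2. Otherwise set $x=\varepsilon$. While $|x|<m$, ask $0xv$ and $1xv$. If both are present, put $0xz$ and $1xz$ into $Z_{h+1}$. We then say that $z$ *splits*, and its processing ends. If exactly one is present, prepend the corresponding bit to $x$.
3. If $|x|$ reaches $m$, ask the $m$ words $xu_\ell$. For each yes, output the *backward hint* $(u_\ell^{rev},x^{rev})$ for $T^{rev}$. Again we say that $z$ *fails*.

We stop after the first level $Z_h$ in which at least a quarter of the words fail. Among the hints of that level, we return those of the kind (forward or backward) with the larger total value.

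**Correctness.** A forward hint is a hint: its absent word is $u_\ell$, and its present word is a prefix of $z\,1\,0^{a_h}$, because

$$\ell+(m-1)^2+1\le a+m^2-m+1\le a_h .$$

Now suppose that step 2 is reached. The $m$ present words $u_\ell$ have prefix $v$, and none is a prefix of another. Choosing one occurrence of each gives $m$ distinct occurrences of $v$. Distinct occurrences of $v$ start more than $a\ge m$ positions apart, since the last 1 of the later one cannot lie among the final $a$ zeros of the earlier one. So at least $m-1$ of the chosen occurrences have $m$ or more letters before them.

By induction, each of these occurrences is preceded by the current $x$ throughout step 2. Hence in every iteration at least one of $0xv$ and $1xv$ is present, and step 3 receives at least $m-1$ answers yes.

If $b$ is the last bit of $x$ in step 3, then $\bar bv$ was answered no in the first iteration of step 2. Thus $\bar bu_\ell$ is absent, and each backward hint is a hint for $T^{rev}$ of value $m-1$. In both cases, a failing word yields hints of total value at least $(m-1)^2$.

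The invariant is preserved. The two words produced by a split are distinct and have equal length, at most $|z|+m$. If words produced by different $z,z'\in Z_h$ were suffixes of one another, the same would hold for $z$ and $z'$.

**Termination.** If we do not stop at level $h$, then $|Z_{h+1}|>\frac32|Z_h|$. On the other hand, the present words $z1$ with $z\in Z_h$ must end at distinct positions of $T$, since no word of $Z_h$ is a suffix of another. Hence $(3/2)^h\le|Z_h|\le n$ at every level reached. This gives $h\le2\log n\le H-1$, so $a_{h+1}$ is always defined and the procedure stops.

**Separation.** Definition 10 is unaffected by reversing all triggers. We may therefore consider the words $z\,1\,0^\ell$ for forward hints and $z\,1\,0^\ell\,1$ for backward hints. Their lengths lie between $3\rho$ and $m(H-1)+2+4\rho\le5\rho$. The second component of every hint has length at most $m^2\le\rho$.

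Call the 1 that follows $z$ the *marker*, and consider two occurrences of words of the same kind in an arbitrary string.

- Suppose that their markers coincide. Then one of the two words $z$ is a suffix of the other, so they are equal. The values $\ell$ agree as well: a word $z$ has only one forward hint, and for backward hints $\ell$ is the length of the run after the marker. The two occurrences are thus identical.
- Suppose that their markers differ. The later marker cannot lie in the run $0^\ell$ of the earlier occurrence, so the earlier occurrence ends at or before it. They share at most $m(H-1)+1\le\rho$ positions.

The returned family is therefore $\rho$-separated.

**Complexity.** Let $K$ be the size of the last level. Level sizes grow by a factor of more than $3/2$, so at most $3K$ words are processed. Each costs at most $4m$ queries, so $t\le12mK=2400K$. At least $K/4$ words of the last level fail, and the returned hints have total value at least $(m-1)^2K/8>4800K\ge2t$. This proves Lemma 13. ∎

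### 3.3 Putting everything together

*Proof of Theorem 1.* We first ask $0^{16\rho}$.

If it is absent, we find the length $D<16\rho$ of the longest run of zeros by binary search, and apply Lemma 7 with $V=0^D$ and $Z=0^{D+1}$. The total is at most $1+\lceil\log(16\rho)\rceil+n+2$. Since $H\le4\log n$, we have $16\rho<2^{22}\log n$, so the total is at most $n+\log\log n+26$.

If it is present, we show that $n$ queries suffice. We ask $1\,0^{4\rho}$. If this word is absent, we apply Lemma 7 with $V=0^{16\rho}$ and $Z=1\,0^{4\rho}$, for a total of $n-12\rho+4\le n$. Otherwise we run the procedure of Lemma 13, which asks $t$ queries, and distinguish two cases.

(i) $t\le10\rho+1$. Any returned hint provides an absent word $Z$ of length at most $5\rho+1$. Lemma 7 with $V=0^{16\rho}$ gives a total of at most $2+t+n-16\rho+5\rho+2\le n$.

(ii) $t\ge10\rho+2$. We apply Lemma 12 to $T$ or to $T^{rev}$. The total is at most $2+t+n-2t+10\rho\le n$. ∎

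*Proof of Corollary 2.* Define $H$ with $N$ in place of $n$. The only other use of $n$ is in the final completion of a right-closed word $S$, of $T$ or of $T^{rev}$. In every branch above we know an absent word $Z$ of length $O(\log N)$. The mirror image of the first part of Lemma 7 then extends $S$ to a left-closed word. By Remark 5 this is the whole string, and the additional cost is $|Z|+1$.

For the lower bound, suppose that an algorithm asks at most $|T|+s$ queries on every nonempty string $T$ of length at most $N$. Distinct strings reach distinct leaves of its binary decision tree. Kraft's inequality gives $\sum_{n=1}^N2^n2^{-n-s}\le1$, that is, $s\ge\log N$. ∎

## 4 Larger alphabets

### 4.1 Removing the logarithmic term

With three or more letters, the letter that we try first is cheaper than the others. A run of that letter pays for the binary search.

*Proof of Theorem 3.* Fix two letters $b$ and $c$, and let $D$ be the largest integer such that both $b^D$ and $c^D$ are present. Doubling followed by binary search finds $D$ with $O(\log(D+2))$ queries. It also identifies a letter, say $b$, for which $b^{D+1}$ is absent.

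Start from $W=b^D$. To extend $W$ to the right, try the letters other than $b$, beginning with $c$, and append the first one answered yes. If there is none, append $b$. Stop when $b$ has been appended $D+1$ times in a row. Then $W=W'b^{D+1}$ with $W'$ present. The largest $j$ such that $W'b^j$ is present is found with $j+1$ queries, and $W'b^j$ is right-closed. Extend it to the left until its length is $n$, with the same order of letters.

The last $D+1$ steps to the right cost $(\sigma-1)(D+1)$ queries. Apart from these and one further query, each letter of $T$ outside the initial word $b^D$ costs at most $\sigma-1$ queries, and each occurrence of $c$ costs one. There are at least $D$ occurrences of $c$. The total is at most

$$(\sigma-1)(n-D)-(\sigma-2)D+(\sigma-1)(D+1)+1+O(\log(D+2)).$$

Since $\sigma\ge3$, this is at most $(\sigma-1)n+\sigma-D+O(\log(D+2))\le(\sigma-1)n+\sigma+O(1)$. ∎

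### 4.2 Lowering the leading coefficient

We now prove Theorem 4. Let $k=\lceil\sigma^{1/3}\rceil\ge2$. At any time, a word is *known* if it is empty or is a substring of a word answered yes. Let $\ell(u)\le L(u)$ and $r(u)\le R(u)$ be the current numbers of known one-letter extensions of $u$ to the left and to the right.

**Definition 14 (Hub).** A word $u$ is a *hub* if $u=\varepsilon$ or $\max(\ell(u),r(u))\ge k$.

As soon as a word $u$ becomes a hub, we *expand* it by asking $au$ and $ua$ for all letters $a$. Any hubs created in this way are expanded before we continue. By Lemma 6 there are at most $1+2n/(k-1)$ hubs, so all expansions together cost $O(\sigma n/k+\sigma)$ queries.

**Definition 15 (Matrix of a hub).** The matrix of a hub $w$ has a row for each letter $a$ such that $aw$ is present, and a column for each letter $c$ such that $wc$ is present. Its entry $(a,c)$ is the word $awc$. An entry is *open* if it is not known and has not been asked. Row $a$ is *fresh* if $r(aw)=0$, and column $c$ is *fresh* if $\ell(wc)=0$. Rows and columns are both called *lines*.

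To *search* a row, we ask its open entries, those in fresh columns first, and stop at the first yes. Columns are searched symmetrically. If the entry $(a,c)$ is open, then neither $aw$ nor $wc$ is a hub, since expanding either word would have asked $awc$.

**Algorithm.** Start with $W=\varepsilon$ and repeat the following iteration.

1. If $W$ is a hub, append any letter $c$ such that $Wc$ is known. If there is none, stop.
2. If $W$ is not a hub, let $w$ be its longest suffix that is a hub, and let $aw$ be its suffix that is one letter longer.
   - Ask $Wc$ for the letters $c$ such that $awc$ is known. At the first yes, append $c$ and end the iteration.
   - If there is no yes, search row $a$ in the matrix of $w$. If the search receives no yes, stop.

After stopping, run the mirror image of this procedure on the current $W$, keeping all information gathered so far. It extends $W$ to the left and searches columns.

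**Correctness.** The word $W$ is always present. Suppose that $Wc$ is present too. In step 1, $Wc$ is known because $W$ has been expanded. In step 2, the word $awc$ is present, so it is either known or an open entry. In no case does the iteration stop the procedure. Hence $W$ is right-closed when the first phase stops, and also left-closed when the second stops. By Remark 5, $W=T$.

**Queries outside searches.** Every iteration appends a letter, performs a successful search, or ends a phase. A successful search of row $a$ in the matrix of $w$ increases $r(aw)$. By Lemma 6, an increase from zero happens at most $\sum_{w\text{ hub}}L(w)=O(n+1)$ times, and an increase from a positive value happens at most $n$ times. Columns are symmetric, so there are $O(n+1)$ iterations.

Each iteration asks fewer than $k$ queries outside its search, because $aw$ is not a hub. These queries total $O(kn+k)$.

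**Queries inside searches.** Call a search *clean* if its own line is fresh when it starts and it ends with a yes in a fresh crossing line. Call all other searches *dirty*. Let $x_w$ be the number of dirty searches in the matrix of $w$. We first show that a matrix with few dirty searches has many unasked entries.

**Lemma 16.** *Let $\lambda=6-2\sqrt7$. The searches in the matrix of a hub $w$ ask at most*

$$\frac{\lambda\sigma}{2}\bigl(L(w)+R(w)+x_w\bigr)+\frac\sigma2$$

*queries.*

*Proof.* A clean search makes one fresh row and one fresh column non-fresh. The entries found by clean searches therefore form a matching. For each dirty search, delete the line it searched and the partner of that line in the matching, if there is one. Let $B$ be the remaining submatrix, with $p$ rows and $q$ columns. Then $p\ge L(w)-x_w$ and $q\ge R(w)-x_w$, and a matched line of $B$ has its partner in $B$.

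Only clean searches of lines of $B$ ask entries of $B$, and there are at most $\mu=\min(p,q)$ such searches. When the $i$-th of them starts, at least $i-1$ rows and $i-1$ columns of $B$ are no longer fresh. A clean search asks only entries in fresh crossing lines, so the $i$-th asks at most $\max(p,q)-(i-1)$ entries of $B$. Summing over $i$, searches ask at most $pq-\mu(\mu-1)/2$ entries of $B$.

Let $\alpha=\max(L(w),R(w))\le\sigma$, let $\beta=\min(L(w),R(w))$, and let $s=(\beta-x_w)^+\le\mu$. No entry is asked twice, so the searches in the whole matrix ask at most

$$\alpha\beta-\frac{s(s-1)}2\le\alpha\beta-\frac{s^2}2+\frac\sigma2$$

queries. Since $x_w\ge\beta-s$ and $\alpha\le\sigma$, it suffices to prove that $\alpha\beta-s^2/2\le\frac\lambda2\,\alpha(\alpha+2\beta-s)$. This inequality is homogeneous, so we may take $\alpha=1$ and $\beta\le1$. The left side minus the right side is then

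$$(1-\lambda)\beta-\frac\lambda2+\frac{\lambda s-s^2}2\ \le\ 1-\frac{3\lambda}2+\frac{\lambda^2}8\ =\ 0 .\qquad∎$$

Next we bound the number of dirty searches. Call a hub $w$ *large* if $\min(L(w),R(w))\ge k^2$. By Lemma 6, the number $h$ of large hubs is at most $n/(k^2-1)$.

**Lemma 17.** $\displaystyle\sum_{w\text{ large}}\bigl(L(w)+R(w)+x_w\bigr)\le2n+2+2kh.$

*Proof.* At most two searches are unsuccessful, one in each phase. Consider a successful dirty search that finds the entry $(a,c)$ in the matrix of $w$. Just before the yes, the row or the column was not fresh, and neither $aw$ nor $wc$ was a hub. So the yes raises $r(aw)$ or $\ell(wc)$ from a value in $\{1,\dots,k-1\}$. Charge the search to this increment. Each increment is charged at most once.

A word $u$ that is not a large hub receives at most $(L(u)-1)^++(R(u)-1)^+$ charges. A large hub receives at most $2(k-1)$ charges. By Lemma 6,

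$$\sum_wx_w\le2+2(k-1)h+2n-\sum_{w\text{ large}}\bigl(L(w)+R(w)-2\bigr),$$

and the claim follows by rearranging. ∎

**Putting everything together.** By Lemmas 16 and 17, the searches in the matrices of large hubs cost at most

$$\frac{\lambda\sigma}2(2n+2+2kh)+\frac{\sigma h}2=\lambda\sigma n+O(\sigma n/k+\sigma)$$

queries. The matrix of any other hub has $L(w)R(w)\le k^2(L(w)+R(w))$ entries. By Lemma 6 and the bound on the number of hubs, these matrices have $O(k^2n+k^2)$ entries in total. Adding the expansions and the queries outside searches, and substituting $k=\lceil\sigma^{1/3}\rceil$, we obtain $\lambda\sigma n+O(\sigma^{2/3}n+\sigma)$ queries. The algorithm never uses $n$. This proves Theorem 4. ∎
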